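\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Re{\mathop{\mathrm{Re}}\nolimits}
\def\Im{\mathop{\mathrm{Im}}\nolimits}
\def\Tr{\mathop{\mathrm{Tr}}\nolimits}
\def\supp{\mathop{\mathrm{supp}}\nolimits}
\newcommand{\ud}{\,\mathrm{d}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{A short proof of the vector equilibrium theorem for the quartic/quadratic two-matrix model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the biorthogonal polynomials $p_{n,n}$ of the Hermitian two-matrix model with potentials $x^2/2$ and $y^4/4+ty^2/2$. Duits, Geudens and Kuijlaars proved that their zeros have a limiting distribution, and that it is the first component of the minimizer of a vector equilibrium problem for three measures. We give a short proof that covers all values of the parameters at once, including the critical ones. It rests on the observation that the four roots of the spectral curve are separated from each other by two straight lines.
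\end{abstract}

\section{Introduction}

\subsection{Two-matrix model and biorthogonal polynomials}

Fix $t\in\R$ and $\tau>0$, and put
\[
W(y)=\frac{y^4}{4}+t\,\frac{y^2}{2}.
\]
The quartic/quadratic two-matrix model assigns to a pair of $n\times n$ Hermitian matrices the weight $\exp(-n\Tr(M_1^2/2+W(M_2)-\tau M_1M_2))$. Its biorthogonal polynomials \cite{EMc} are the monic polynomials $p_{k,n}$ and $q_{k,n}$ of degree $k$ that satisfy
\begin{equation}\label{eq:biorth}
\iint_{\R^2} p_{k,n}(x)\,q_{j,n}(y)\,e^{-n(x^2/2+W(y)-\tau xy)}\ud x\ud y=0,\qquad j\ne k.
\end{equation}
The polynomial $p_{n,n}$ is the average characteristic polynomial of $M_1$. We are concerned with its zeros as $n\to\infty$.

\subsection{Earlier work}

A vector equilibrium problem for this model was introduced for $t=0$ by Duits and Kuijlaars \cite{DK2}, see also \cite{Mo}. Duits, Geudens and Kuijlaars \cite{DGK} found the problem for general $t$, and proved that it describes the limiting zero distribution of $p_{n,n}$.

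The proof in \cite{DGK} uses the Riemann--Hilbert asymptotics of Bleher and Its \cite{BI1,BI2} for recurrence coefficients, the equilibrium problem for banded Toeplitz matrices \cite{DK1}, and a theorem of Kuijlaars and Rom\'an \cite{KR} on slowly varying recurrences. A family of auxiliary equilibrium problems is analyzed in four parameter regions and then integrated.

Duits, Kuijlaars and Mo \cite{DKM} treat any even polynomial in place of $x^2/2$, by a steepest descent analysis of a $4\times4$ Riemann--Hilbert problem. Their asymptotic results are for regular parameters and for $n$ divisible by three. Hardy and Kuijlaars \cite{HK} gave a general proof of existence and uniqueness of the minimizer. We are not aware of other proofs of the theorem of \cite{DGK}.

\subsection{Aim of this paper}

We prove the theorem of \cite{DGK} without any of these asymptotic results, and without distinguishing between phases. Apart from textbook facts, we only use the positivity of the logarithmic energy, stated as Lemma~\ref{lem:energy}.

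Several ingredients are known. The Gaussian transform that relates $p_{k,n}$ to $q_{k,n}$ is used for sums of random matrices in \cite{CKW}. In the limit it becomes free convolution with a semicircle law \cite{Ka}, and our use of the sign of an imaginary part in Lemma~\ref{lem:sectors} is modeled on Biane's study of that convolution \cite{Bi}. Spectral curves of two-matrix models are familiar from loop equations \cite{Ey}. The link between the roots of the curve and the three measures appears in \cite{DKM}, where the curve is built from the minimizer, and so does the use of convexity in the variable $z^2$. Mart\'inez-Finkelshtein and Silva \cite{MFS} obtain a spectral curve along subsequences and extract measures from it, in the model with external source.

What we add is the separation of the roots by two lines (Lemma~\ref{lem:sectors}), and its use to prove positivity of the measures and the variational conditions with no knowledge of the supports.

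\section{Statement of main result}

\subsection{Vector equilibrium problem}

For measures on $\C$ we write
\[
U^\rho(z)=\int\log\frac1{|z-s|}\ud\rho(s),\qquad I(\rho,\nu)=\int U^\rho\ud\nu,\qquad I(\rho)=I(\rho,\rho).
\]
A finite measure $\rho$ has finite energy if $\log|z-s|$ is integrable with respect to $\rho\otimes\rho$. The data of the problem are as in \cite[Section 2.3]{DGK}. They come from the function $y\mapsto W(y)-\tau zy$, whose critical points solve
\begin{equation}\label{eq:cubic}
\omega^3+t\omega=\tau z.
\end{equation}

\paragraph{External field $V_1$ on $\R$.} We put $V_1(x)=x^2/2+\min_{y\in\R}(W(y)-\tau xy)$.

\paragraph{External field $V_3$ on $\R$.} If $t<0$ and $|x|<2(-t/3)^{3/2}/\tau$, then $W(y)-\tau xy$ has one local maximum and two local minima on $\R$. In that case $V_3(x)$ is the local maximum minus the larger of the two local minima. In all other cases $V_3(x)=0$.

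\paragraph{Upper constraint $\sigma$ on $i\R$.} The density of $\sigma$ at $z\in i\R$, with respect to $|\mathrm dz|$, is $\tau/\pi$ times the largest real part of a solution of \eqref{eq:cubic}. Its support is $\{z\in i\R: |z|\ge y^*\}$, where $y^*=2(\max(t,0)/3)^{3/2}/\tau$.

\medskip
Let $\nu(p)$ denote the normalized zero counting measure of a polynomial $p$. The following is Theorems 2.2 and 2.3 of \cite{DGK}.

\begin{theorem}\label{th:main}
Let $t\in\R$ and $\tau>0$. The functional
\[
E(\rho_1,\rho_2,\rho_3)=\sum_{j=1}^3I(\rho_j)-I(\rho_1,\rho_2)-I(\rho_2,\rho_3)+\int V_1\ud\rho_1+\int V_3\ud\rho_3
\]
has a unique minimizer $(\nu_1,\nu_2,\nu_3)$ among all triples of positive measures of finite energy such that
\begin{itemize}
\item[\rm(a)] $\rho_1$ and $\rho_3$ are measures on $\R$ with masses $1$ and $1/3$,
\item[\rm(b)] $\rho_2$ is a measure on $i\R$ with mass $2/3$, and $\rho_2\le\sigma$.
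\end{itemize}
Moreover, $\nu(p_{n,n})\to\nu_1$ weakly as $n\to\infty$.
\end{theorem}

The proof also gives formulas for the three densities, see \eqref{eq:densities}. We do not rederive the phase diagram of \cite{DGK} or its separate interlacing theorem for general potentials, and we use neither.

\subsection{Overview of the rest of the paper}

In Section~\ref{sec:curve} we show that, along subsequences, the Cauchy transform of $\nu(p_{n,n})$ tends to a solution of a quartic equation. The equation contains a constant that we never need to compute. Its roots are studied in Section~\ref{sec:roots}, and in Section~\ref{sec:measures} we build three measures from them. In Section~\ref{sec:proof} we show that these measures minimize $E$. Uniqueness of the minimizer then removes the dependence on the subsequence.

\section{The spectral curve}\label{sec:curve}

\subsection{Reduction to orthogonal polynomials}

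We write $p_k=p_{k,n}$ and $q_k=q_{k,n}$, and we let $D$ be $1/n$ times the derivative. Put
\[
Q(y)=W(y)-\tfrac12\tau^2y^2,\qquad \langle f_1,f_2\rangle=\int_\R f_1f_2\,e^{-nQ}\ud y,\qquad h_k=\langle q_k,q_k\rangle .
\]
For a polynomial $p$ define
\[
(Tp)(y)=\sqrt{\frac n{2\pi}}\int_\R p(x)\,e^{-n(x-\tau y)^2/2}\ud x=\big(e^{nD^2/2}p\big)(\tau y).
\]
The map $T$ preserves degrees, and \eqref{eq:biorth} says that $\langle Tp_k,q_j\rangle=0$ for $j\neq k$. Hence the $q_k$ are the monic orthogonal polynomials for the even weight $e^{-nQ}$, and $Tp_k=\tau^kq_k$. Differentiation and integration by parts give
\begin{equation}\label{eq:intertwine}
DT=\tau TD,\qquad yT=TY,\qquad\text{where } Y=(x-D)/\tau .
\end{equation}

The first lemma is the classical argument of Hermite, Poulain and P\'olya. We denote the open upper half plane by $\C^+$.

\begin{lemma}\label{lem:ratio}
The zeros of $p_k$ and $q_k$ are real. For $z\in\C^+$, both $|q_{k-1}(z)/q_k(z)|$ and $|p_{k-1}(z)/p_k(z)|$ are at most $1/\Im z$.
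\end{lemma}

\begin{proof}
The recurrence $q_{k+1}=yq_k-(h_k/h_{k-1})q_{k-1}$ gives $\Im(q_k/q_{k-1})\ge\Im y$ on $\C^+$ by induction. This proves the claims for $q_k$. It also shows that $q_k-\lambda q_{k-1}$ has no zeros in $\C^+$ if $\Im\lambda\le0$.

If a non-constant polynomial $f$ has no zeros in $\C^+$, then $\Im(f'/f)<0$ there, so $f+af'$ has none for real $a$. By Hurwitz's theorem, the absence of zeros in $\C^+$ is therefore preserved by $e^{-nD^2/2}=\lim_{l\to\infty}(1-nD^2/2l)^l$, and hence by $T^{-1}$. Thus $p_k-\lambda p_{k-1}$ has no zeros in $\C^+$ if $\Im\lambda\le0$. So $p_k$ has real zeros, and $p_k/p_{k-1}$ maps $\C^+$ into itself. Since this ratio is $z+O(1)$ at infinity, its Nevanlinna representation gives $\Im(p_k/p_{k-1})\ge\Im z$.
\end{proof}

\begin{lemma}\label{lem:ode}
For $n\ge2$ there are real numbers $c_n$ and $\varepsilon_n=O(1/n)$ such that
\begin{align}
\big(D^2-Q'(y)D+y^2+c_n\big)q_n&=\varepsilon_nq_{n-2},\label{eq:odeq}\\
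\big(\tau^2D^2-\tau Q'(Y)D+Y^2+c_n\big)p_n&=\tau^2\varepsilon_np_{n-2}.\label{eq:odep}
\end{align}
\end{lemma}

\begin{proof}
The operator $M=D^2-Q'D+y^2=e^{nQ}De^{-nQ}D+y^2$ is symmetric for $\langle\cdot,\cdot\rangle$ and preserves parity. Also $My^k=(1-k/n)y^{k+2}+O(y^k)$. Hence $Mq_n$ has degree at most $n$, and $\langle Mq_n,q_k\rangle=\langle q_n,Mq_k\rangle$ equals $0$ for $k<n-2$ and $2h_n/n$ for $k=n-2$. This gives \eqref{eq:odeq} with $\varepsilon_n=2h_n/(nh_{n-2})$, and \eqref{eq:odep} follows from \eqref{eq:intertwine}.

To bound $\varepsilon_n$, put $\kappa=t-\tau^2$ and note that $y^4\le2yQ'(y)+\kappa^2$. Integration by parts gives $n\langle yQ'q_k,q_k\rangle=(2k+1)h_k$. Since $q_n$ has minimal norm among monic polynomials of degree $n$, we get
\[
h_n\le\langle y^4q_{n-2},q_{n-2}\rangle\le(4+\kappa^2)h_{n-2}.\qedhere
\]
\end{proof}

\subsection{Passing to the limit}

The Cauchy transforms of $\nu(q_n)$ and $\nu(p_n)$ are $g_n=Dq_n/q_n$ and $\Phi_n=Dp_n/p_n$. By Helly's theorem, every sequence of integers $n\to\infty$ has a subsequence along which $g_n\to g$ and $\Phi_n\to\Phi$ locally uniformly on $\C\setminus\R$. Here $|\Phi(z)|\le1/|\Im z|$, and $g$ is the Cauchy transform of a symmetric measure $\mu$ on $\R$ of mass at most one. Thus
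\[
g(y)=y\,m(y^2),\qquad m(s)=\int\frac{\mathrm d\mu(r)}{s-r^2}.
\]
We fix such a subsequence until the last step of the paper.

\begin{proposition}\label{prop:curve}
We have $\mu\neq0$, and there is $c\ge0$ such that the polynomial
\begin{equation}\label{eq:P}
P(z,y)=\tau^2(y-z/\tau)(y^3+ty-\tau z)+y^2+c
\end{equation}
has the following properties.
\begin{itemize}
\item[\rm(a)] $P\big(z,(z-\Phi(z))/\tau\big)=0$ for $z\in\C^+$.
\item[\rm(b)] For $z\in\C$ and $y\notin\R$,
\begin{equation}\label{eq:factor}
P(z,y)=\Big(\tau z-y\big[\tau^2+m(y^2)\big]\Big)\Big(\tau z-y\big[y^2+t-m(y^2)\big]\Big).
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
Divide \eqref{eq:odeq} by $q_n$ and \eqref{eq:odep} by $p_n$. The right-hand sides tend to zero by Lemma~\ref{lem:ratio}. Since $D(fq_n)=(fg_n+f'/n)q_n$ for analytic $f$, each $D$ in \eqref{eq:odeq} becomes multiplication by $g$ in the limit. It follows that $c_n$ has a finite limit $c$, and
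\begin{equation}\label{eq:quadratic}
g^2-Q'g+y^2+c=0\qquad\text{on }\C\setminus\R.
\end{equation}
In particular $\mu\ne0$. On the imaginary axis $2g-Q'$ is purely imaginary, so $Q'(y)^2-4y^2-4c=(2g-Q')^2\le0$ there. Letting $y\to0$ gives $c\ge0$.

Now observe that
\[
P(z,y)=u^2-Q'(y)u+y^2+c,\qquad u=\tau(z-\tau y).
\]
In the limit of \eqref{eq:odep}, $D$ becomes $\Phi$ and $Y$ becomes $y=(z-\Phi)/\tau$, so that $\tau D$ becomes $u$. This proves (a). By \eqref{eq:quadratic} we have $P=(u-g)(u-Q'+g)$, which is (b).
\end{proof}

\section{Analysis of the roots}\label{sec:roots}

\subsection{Separation by two lines}

Let $\Omega$ be the open first quadrant. For $z\in\Omega$, the lines $i\R$ and $z\R$ cut the $y$-plane into four open sectors, see Figure~\ref{fig:sectors}. We label them $S_0,\dots,S_3$ by
\begin{equation}\label{eq:sectors}
\begin{gathered}
\Re y>0\ \text{ on }S_0\cup S_1,\qquad \Re y<0\ \text{ on }S_2\cup S_3,\\
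(-1)^j\Im(y/z)>0\ \text{ on }S_j .
\end{gathered}
\end{equation}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.9]
\draw[help lines,->] (-2.8,0)--(2.8,0) node[right]{$\R$};
\draw[very thick] (0,-2.1)--(0,2.1) node[above]{$i\R$};
\draw[very thick] (-2.4,-1.8)--(2.4,1.8) node[right]{$z\R$};
\draw (0.7,1.4) node{$S_0$};
\draw (1.4,-0.7) node{$S_1$};
\draw (-1.4,0.7) node{$S_2$};
\draw (-0.7,-1.4) node{$S_3$};
\end{tikzpicture}
\caption{For $z\in\Omega$, each of the four sectors contains one root of $P(z,\cdot)$.}
\label{fig:sectors}
\end{figure}

\begin{lemma}\label{lem:sectors}
For $z\in\Omega$, each $S_j$ contains exactly one root $y_j(z)$ of $P(z,\cdot)$, and each of $S_1,S_2,S_3$ contains exactly one solution $\omega_j(z)$ of \eqref{eq:cubic}. These functions are analytic in $\Omega$ and extend continuously to $\overline\Omega$. With $\omega_0=z/\tau$ we have, as $z\to\infty$ in $\overline\Omega$,
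\begin{equation}\label{eq:asymp}
\tau(y_j-\omega_j)=\begin{cases}-1/z+O(|z|^{-4/3}),& j=0,\\ 1/(3z)+O(|z|^{-4/3}),& j=1,2,3.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
We first show that there are no roots on the two lines. Let $\Re z>0$. Then $P(z,0)=\tau^2z^2+c\ne0$. For $y\in i\R\setminus\{0\}$, both square brackets in \eqref{eq:factor} are real and $z/y$ is not. Hence
\begin{equation}\label{eq:noimag}
P(z,y)\ne0\qquad\text{if }\Re z>0\text{ and }y\in i\R .
\end{equation}
Next let $z\in\Omega$ and $y\in z\R\setminus\{0\}$. Then $z/y$ is real and $\Im y^2>0$. So $\Im m(y^2)<0$, both square brackets are non-real, and again $P(z,y)\ne0$. The solutions of \eqref{eq:cubic} avoid both lines for the same reason, since $\tau z/\omega=\omega^2+t$. By continuity, the number of roots in each sector is independent of $z\in\Omega$.

We count them for large $z$. The solutions of \eqref{eq:cubic} can then be labeled so that $\omega_j=e^{2\pi i(j-1)/3}(\tau z)^{1/3}+O(1)$. We have $P=\tau^2\prod_{k=0}^3(y-\omega_k)+y^2+c$. On each circle $|y-\omega_j|=1$ the product is larger than $y^2+c$ by a factor of order $|z|$. By Rouch\'e's theorem there is one root $y_j$ inside each circle, and
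\[
\tau(y_j-\omega_j)=-\frac{y_j^2+c}{\tau\prod_{k\ne j}(y_j-\omega_k)}
\]
yields \eqref{eq:asymp}.

Let $z\to\infty$ with $\arg z=\pi/4$. For $j=1,2,3$, the arguments of $y_j$ and $\omega_j$ tend to $\pi/12$, $3\pi/4$ and $17\pi/12$, respectively, so these points lie in $S_j$. By \eqref{eq:asymp} we have $\Re y_0>0$ and $\Im(\tau y_0/z)\sim|z|^{-2}$, so $y_0\in S_0$. This completes the count.

The roots are thus simple, and hence analytic, in $\Omega$. As branches of algebraic functions without finite poles, they extend continuously to $\overline\Omega$.
\end{proof}

\subsection{The roots on the real and imaginary axes}

Put $\Gamma_1=\Gamma_3=(0,\infty)$ and $\Gamma_2=i(0,\infty)$. On these half-lines $y_j$ and $\omega_j$ satisfy the non-strict forms of the inequalities \eqref{eq:sectors}.

\begin{lemma}\label{lem:axes}
\begin{itemize}
\item[\rm(a)] On $\Gamma_2$ the roots $y_0$ and $y_3$ are purely imaginary. On $\Gamma_j$, $j=1,2,3$, the numbers $y_{j-1}/z$ and $y_j/z$ are either both real or complex conjugate. The same statements hold for the $\omega_j$.
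\item[\rm(b)] If $x>0$ and $\omega_2(x)\notin\R$, then $y_2(x)\notin\R$.
\item[\rm(c)] If $z\in\Gamma_2$ and $\omega_1(z)\in i\R$, then $y_1(z)\in i\R$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $z^2$ is real, then $k\mapsto P(z,kz)$ has real coefficients, so the numbers $y_j/z$ are permuted by complex conjugation. For $z>0$, \eqref{eq:noimag} shows that $y_0,y_1$ lie in the open right half plane and $y_2,y_3$ in the open left half plane. This proves the claim on $\Gamma_1$ and $\Gamma_3$. On $\Gamma_2$ we have $\Im(y/z)=-\Re y/|z|$, so \eqref{eq:sectors} forces $\Re y_0=\Re y_3=0$. Then $y_0/z$ and $y_3/z$ are real, and $y_1/z$, $y_2/z$ are the roots of a real quadratic. The same proof applies to the $\omega_j$.

(b) Here $\omega_1(x)>0$ is the only real solution of \eqref{eq:cubic}. So for $y\le0$ both factors in parentheses in \eqref{eq:P} are negative. Since $c\ge0$ we get $P(x,y)>0$, and $y_2(x)$ cannot be real.

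(c) Let $z=i\xi$. By (a), all three solutions of \eqref{eq:cubic} are imaginary. They are non-zero and add up to zero, so one of them is $i\eta_*$ with $\eta_*>0$. For $y=i\eta$ with $\eta>0$, the two factors in \eqref{eq:factor} are $i$ times
\[
\tau\xi-\eta\big[\tau^2+m(-\eta^2)\big]\qquad\text{and}\qquad\tau\xi-\eta\big[t-\eta^2-m(-\eta^2)\big].
\]
Note that $m(-\eta^2)<0$. The first expression is positive for small $\eta$ and tends to $-\infty$ as $\eta\to\infty$. The second is negative at $\eta_*$ and tends to $+\infty$. So $P(z,\cdot)$ has two roots on $i(0,\infty)$, counted with multiplicity. The root $y_3$ is a third imaginary root, with $\Im y_3\le0$ because $S_3$ lies in the lower half plane. By (a), all four roots are imaginary.
\end{proof}

The next lemma will give all the variational conditions. Define
\[
K_j(z)=(-1)^{j-1}\,\frac{y_{j-1}(z)-y_j(z)}{z},\qquad j=1,2,3.
\]

\begin{lemma}\label{lem:monotone}
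On $\Gamma_j$, the function $\Re K_j$ is a non-decreasing function of $z^2$, and it vanishes wherever $K_j$ is not real. The same holds for $(\omega_2-\omega_3)/z$ on $\Gamma_3$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:axes}(a), at each point of $\Gamma_j$ the value of $K_j$ is real or purely imaginary. By \eqref{eq:sectors}, $K_j$ as a function of $z^2$ maps $\C^+$ into itself. On an open interval where $\Re K_j\ne0$ it has real boundary values. There it extends analytically by reflection, and its derivative is non-negative by the Cauchy--Riemann equations. Finally, a continuous function that is non-decreasing on every interval where it has no zero is non-decreasing. The proof for $(\omega_2-\omega_3)/z$ is identical.
\end{proof}

\subsection{The external fields and the constraint}

We set $V_2=0$.

\begin{lemma}\label{lem:data}
On $\Gamma_2$ the density of $\sigma$ is $\frac\tau\pi\Re\omega_1$. Moreover,
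\begin{equation}\label{eq:dV}
\mathrm dV_j=\tau\Re\big((\omega_{j-1}-\omega_j)\,\mathrm dz\big)
\end{equation}
along $\Gamma_j$ for $j=1,3$, and along $\Gamma_2\cap\supp\sigma$ for $j=2$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:sectors}. On $\Gamma_2\cap\supp\sigma$ we have $\omega_2=-\overline{\omega_1}$, so both sides of \eqref{eq:dV} vanish for $j=2$.

Let $x>0$. The critical value $W(\omega_j)-\tau x\omega_j$ has $x$-derivative $-\tau\omega_j$. The global minimum of $W(y)-\tau xy$ is attained at a positive $y$, hence at $\omega_1$. This gives \eqref{eq:dV} for $j=1$.

Since $\Re(\omega_2-\omega_3)=0$ for large $x$, Lemma~\ref{lem:monotone} gives $\Re\omega_2\le\Re\omega_3$ for all $x>0$. When there are three distinct real critical points, the local maximum is therefore at $\omega_3$ and the larger local minimum at $\omega_2$. Otherwise $V_3=0$ and $\Re(\omega_2-\omega_3)=0$. This gives \eqref{eq:dV} for $j=3$.
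\end{proof}

\section{The three measures}\label{sec:measures}

\subsection{Definition}

Put $F_j=\tau\sum_{k=j}^3(y_k-\omega_k)$ for $j=0,\dots,3$, and $F_4=0$. The coefficient of $y^3$ in \eqref{eq:P} shows that $F_0=0$. Thus
\[
F_1=z-\tau y_0,\qquad F_2=\tau(\omega_0+\omega_1-y_0-y_1),\qquad F_3=\tau(y_3-\omega_3).
\]
By Lemma~\ref{lem:axes}(a), $F_1$ and $F_3$ are purely imaginary on $\Gamma_2$, and $F_2$ is real on $\Gamma_1$. By reflection, $F_1$ and $F_3$ extend to $\C^+$, and $F_2$ extends to the right half plane. They are continuous up to the boundary, and \eqref{eq:asymp} gives
\[
F_j(z)=\frac{4-j}{3z}+O(|z|^{-4/3}),\qquad j=1,2,3.
\]

The Poisson formula for a half plane now gives $F_j(z)=\int(z-s)^{-1}\ud\nu_j(s)$. Here $\nu_1$ and $\nu_3$ are signed measures on $\R$ with densities $-\frac1\pi\Im F_1$ and $-\frac1\pi\Im F_3$, and $\nu_2$ is a signed measure on $i\R$ with density $\frac1\pi\Re F_2$. The densities are even, and by Lemma~\ref{lem:axes}(a) their values on $\Gamma_j$ are
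\begin{equation}\label{eq:densities}
f_1=\frac\tau\pi\Im y_0,\qquad f_2=\frac\tau\pi\Re(\omega_1-y_1),\qquad f_3=\frac\tau\pi\Im(y_2-\omega_2).
\end{equation}
They are continuous and $O(|z|^{-4/3})$. Hence the $\nu_j$ have finite energy and continuous potentials, and their masses are $1$, $2/3$ and $1/3$.

The inequalities \eqref{eq:sectors} give $\nu_1\ge0$. They also give $\nu_2\le\sigma$, since $\sigma-\nu_2$ has density $\frac\tau\pi\Re y_1$ on $\Gamma_2$. Finally, $\nu_1$ has compact support, because \eqref{eq:asymp} rules out $y_1=\overline{y_0}$ for large $x$.

\subsection{Positivity}

For $j=1,2,3$ put
\begin{equation}\label{eq:G}
G_j=F_{j-1}-2F_j+F_{j+1}=\tau(y_{j-1}-y_j)-\tau(\omega_{j-1}-\omega_j).
\end{equation}

\begin{lemma}\label{lem:positive}
The measures $\nu_2$ and $\nu_3$ are positive.
\end{lemma}

\begin{proof}
The functions $B_2=-\Im(zG_2)$ and $B_3=\Im(zG_3)$ are harmonic in $\Omega$ and continuous on $\overline\Omega$, and they vanish at $0$ and at $\infty$. Their boundary values are
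\begin{equation}\label{eq:B}
\begin{aligned}
B_2&=2\pi|z|f_2,& B_3&=\pi|z|f_2=\tfrac12B_2&&\text{on }\Gamma_2,\\
B_3&=2\pi|z|f_3,& B_2&=\pi|z|(f_1+f_3)\ge\tfrac12B_3&&\text{on }\Gamma_3.
\end{aligned}
\end{equation}
It suffices to show that $b=\inf_{\overline\Omega}\min(B_2,B_3)$ is not negative. Suppose that $b<0$. By the minimum principle, $B_j(z_0)=b$ for some $j\in\{2,3\}$ and some $z_0\in\Gamma_2\cup\Gamma_3$. By \eqref{eq:B} we have $B_j\ge b/2>b$ on the half-line other than $\Gamma_j$. So $z_0\in\Gamma_j$, and $f_j<0$ on an interval $J\subset\Gamma_j$ around $z_0$.

If $j=3$, then $\Im\omega_2>\Im y_2\ge0$ on $J$, and by Lemma~\ref{lem:axes}(b) neither $\omega_2$ nor $y_2$ is real. If $j=2$, then $\Re y_1>\Re\omega_1\ge0$ on $J$, and by Lemma~\ref{lem:axes}(c) neither $y_1$ nor $\omega_1$ is imaginary. In both cases Lemma~\ref{lem:axes}(a) and \eqref{eq:G} show that $G_j/z$, and hence $zG_j$, is purely imaginary on $J$.

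By reflection, $B_j$ extends harmonically across $J$, with equal values at mirror points. The extension has a local minimum at $z_0$, so $B_j\equiv b$. This contradicts $B_j(0)=0$.
\end{proof}

Thus $(\nu_1,\nu_2,\nu_3)$ satisfies the conditions (a) and (b) of Theorem~\ref{th:main}, and $E(\nu_1,\nu_2,\nu_3)$ is finite.

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

\subsection{Variational conditions}

With $\nu_0=\nu_4=0$, define the even continuous functions
\[
\varphi_j=2U^{\nu_j}-U^{\nu_{j-1}}-U^{\nu_{j+1}}+V_j,
\]
on $\R$ for $j=1,3$, and on $\supp\sigma$ for $j=2$.

\begin{lemma}\label{lem:EL}
There are constants $\ell_1,\ell_2,\ell_3$ with the following properties.
\begin{itemize}
\item[\rm(a)] For $j=1,3$ we have $\varphi_j\ge\ell_j$ on $\R$, with equality $\nu_j$-almost everywhere.
\item[\rm(b)] We have $\varphi_2\le\ell_2$ on $\supp\sigma$, with equality $(\sigma-\nu_2)$-almost everywhere.
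\end{itemize}
\end{lemma}

\begin{proof}
We have $\mathrm dU^{\nu_j}=-\Re(F_j\,\mathrm dz)$ in $\Omega$, and by continuity also along its boundary. Hence \eqref{eq:dV} and \eqref{eq:G} give
\[
\mathrm d\varphi_j=\Re(G_j\,\mathrm dz)+\mathrm dV_j=\tau\Re\big((y_{j-1}-y_j)\,\mathrm dz\big)=(-1)^{j-1}\,\frac\tau2\,\Re K_j\ud(z^2)
\]
along $\Gamma_j$ for $j=1,3$, and along the half-line $\Gamma_2\cap\supp\sigma$ for $j=2$. By Lemma~\ref{lem:monotone}, $(-1)^{j-1}\varphi_j$ is a convex function of $z^2$ whose derivative vanishes wherever $K_j$ is not real. At all such points it attains its global minimum.

It remains to note that $K_1$, $K_2$ and $K_3$ are non-real wherever $\nu_1$, $\sigma-\nu_2$ and $\nu_3$, respectively, have positive density. Indeed, by \eqref{eq:densities} such points satisfy $\Im y_0>0$, $\Re y_1>0$ and $\Im y_2>\Im\omega_2\ge0$, respectively, and Lemma~\ref{lem:axes}(a) applies.
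\end{proof}

\subsection{Conclusion of the proof}

We use the following standard fact. It is a consequence of \cite[Theorem 2.5]{CKL}; see \cite[Proposition 3.1 and Section 2.3]{HK}.

\begin{lemma}\label{lem:energy}
If $\rho$ and $\nu$ are finite positive measures on $\C$ of finite energy, then $I(\rho,\nu)$ is finite. If they also have equal mass, then $I(\rho-\nu)\ge0$, with equality only for $\rho=\nu$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $(\rho_1,\rho_2,\rho_3)$ be any triple as in the theorem. Since $V_1$ is bounded from below, we may assume that $\int V_1\ud\rho_1$ is finite, as otherwise $E=+\infty$. Put $\delta_j=\rho_j-\nu_j$ and $\delta_0=\delta_4=0$. Each $\delta_j$ has mass zero, and expanding $E$ gives
\[
E(\rho_1,\rho_2,\rho_3)-E(\nu_1,\nu_2,\nu_3)=\sum_{j=1}^3\int(\varphi_j-\ell_j)\ud\delta_j+\frac12\sum_{j=0}^3I(\delta_j-\delta_{j+1}).
\]
The integrals with $j=1,3$ are non-negative by Lemma~\ref{lem:EL}(a). So is the one with $j=2$, by Lemma~\ref{lem:EL}(b), because $\nu_2=\sigma\ge\rho_2$ on the set where $\varphi_2<\ell_2$. By Lemma~\ref{lem:energy}, the second sum is positive unless all $\delta_j$ vanish. So $(\nu_1,\nu_2,\nu_3)$ is the unique minimizer. In particular, $\nu_1$ does not depend on the subsequence chosen in Section~\ref{sec:curve}.

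By Proposition~\ref{prop:curve}(a), the analytic function $(z-\Phi(z))/\tau$ is one of the four roots $y_j$ throughout $\Omega$. It equals $z/\tau+o(1)$ as $z\to\infty$ with $\arg z=\pi/4$, so it is $y_0$. Thus $\Phi=F_1$. Along our subsequence, the Cauchy transforms of $\nu(p_{n,n})$ therefore converge on $\C^+$ to that of the probability measure $\nu_1$, and so $\nu(p_{n,n})\to\nu_1$ weakly. Every sequence of integers $n\to\infty$ has such a subsequence, so the full sequence converges to $\nu_1$.
\end{proof}

\end{document}
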